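\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathit{val}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Buchi}{\textit{B\"uchi}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\LS}{\mathit{LS}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\PSPACE}{\textbf{PSPACE}}

\title{Almost-Sure and Limit-Sure Reachability\\ in Concurrent Stochastic BPA Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

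\begin{document}
\maketitle

\begin{abstract}
Concurrent BPA games, also known as 1-exit recursive concurrent stochastic
games, are played on the configurations of a stateless pushdown automaton by
two players who choose their actions simultaneously. In 2008, Etessami and
Yannakakis solved termination for these games and asked whether qualitative
reachability is decidable. We show that it is, under both readings of the
question. Given a regular set of target configurations, one can decide in
$\PSPACE$ whether the maximizing player can reach it with probability one, and
whether she can reach it with probability arbitrarily close to one. Almost-sure
B\"uchi objectives have the same bound. More precisely, the complements of all
three problems belong to $\ER$, and the winning regions are effectively regular.
Finally, we show that almost-surely winning strategies are computable but, in
contrast to turn-based games, need not be regular.
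\end{abstract}

\section{Introduction}
\label{sec-intro}

A concurrent stochastic game describes a probabilistic system whose controller
has to act without seeing the current move of the environment. In each round,
two players $\Box$ and $\Diamond$ independently choose actions, possibly at
random, and the two actions determine a probability distribution on the next
vertex. The game is \emph{turn-based} if in each vertex at most one player has
a choice. Player~$\Box$ wants to satisfy an objective, such as visiting a set of
targets once (\emph{reachability}) or infinitely often (\emph{B\"uchi}), and
player~$\Diamond$ wants to prevent this. There are two ways of saying that
$\Box$ wins with probability one. She wins \emph{almost surely} if one of her
strategies guarantees probability~$1$. She wins \emph{limit-surely} if she can
guarantee every probability below~$1$, that is, if the game has value~$1$.

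For finite-state concurrent games the two notions differ, and for reachability
objectives both are decidable in polynomial time~\cite{AHK}. Only the supports
of the transition probabilities matter there. This changes once recursion is
added, because the exact probabilities decide whether the call stack drifts
upwards or downwards.

A \emph{BPA} is a pushdown automaton without control states. Its configurations
are words over a stack alphabet, and each step rewrites the top symbol. BPA
correspond to recursive state machines whose components have a single exit.
This restriction is needed for decidability: with several exits, even
qualitative termination is undecidable for one player~\cite{EY15}. For
turn-based BPA games, qualitative termination is in
$\textbf{NP}\cap\textbf{co-NP}$~\cite{EY15}. Almost-sure reachability was solved
for one player in~\cite{BBFK}, and for two players by Br\'azdil, Bro\v{z}ek,
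Ku\v{c}era and Obdr\v{z}\'alek~\cite{BBKO}. They prove that if $\Box$ fails to
win from some symbol, then there is a \emph{witness}, a symbol from which she
fails for a simple, checkable reason. Their algorithm repeatedly finds witnesses
and cuts them out of the game. A \emph{twin} copy of each symbol records that
the stack below it must not be exposed.

Concurrent BPA games were introduced by Etessami and Yannakakis~\cite{EY08}
under the name 1-RCSGs. They showed that termination values can be compared with
rationals in $\PSPACE$, using the existential theory of the reals, and that
deciding whether the termination value is~$1$ is at least as hard as the
square-root sum problem. In their conclusions they state as an open problem
whether qualitative reachability of a vertex, in any calling context, is
decidable for 1-RCSGs. Later work treated expected termination
time~\cite{Woj}, and qualitative reachability in \emph{branching} concurrent
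games~\cite{EMSY}. In a branching game all symbols are rewritten in parallel, so
a symbol cannot be hidden below another one that never terminates. As the
authors of~\cite{EMSY} point out, the branching and recursive models are
not equivalent for reachability. To our knowledge, the question of~\cite{EY08}
has remained open.

\textbf{Our contribution:} We prove that limit-sure reachability
(Theorem~\ref{thm-limit}), almost-sure reachability and almost-sure B\"uchi
objectives (Theorem~\ref{thm-almost}) are decidable for concurrent BPA games
with regular target sets. In each case the winning region is effectively
regular, and non-membership is in $\ER$, the class of problems reducible to the
existential theory of the reals. So the problems are in $\PSPACE$, the bound
obtained in~\cite{EY08} for termination. By the recent
preprints~\cite{Meiburg,OpenAI} they also lie in the counting hierarchy.
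Termination is a special case of reachability, so all three problems are
square-root-sum-hard (see~\cite{EY08}, and~\cite{EMSY} for the almost-sure
variant). Turn-based games are included, also for the value-$1$ question
raised in~\cite{EY08,BBKO}, but we do not tune the bounds to that subclass.

We follow the plan of~\cite{BBKO}: find witnesses, then cut them off with the
help of twins. However, the witnesses of~\cite{BBKO} no longer suffice. They
describe ways for $\Diamond$ to win without any risk of hitting a target. In a
concurrent game he may be able to win only by taking risks forever, smaller
and smaller ones as the stack grows (Example~\ref{ex-risk}). Our main tool is a
\emph{drift witness}, a finite system of polynomial inequalities in which
hitting a target is penalized by a parameter~$K$. We show that, together with a
combinatorial \emph{rank witness}, solvability for all large~$K$ accounts for
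every way in which $\Diamond$ can keep the value below~$1$. Concurrency also
changes the strategies. Regular strategies, which suffice in turn-based
games~\cite{BBKO}, do not suffice here (Example~\ref{ex-nonregular}).

Several other ingredients have known origins. The support condition in rank
witnesses is modelled on the analysis of limit-sure winning in~\cite{AHK}.
Puiseux expansions were brought to stochastic games by Bewley and
Kohlberg~\cite{BK}, and letting their parameter vary during a play goes back to
Mertens and Neyman~\cite{MN}. The weighted maximum in Section~\ref{sec-complete}
resembles the sup-convolutions used for viscosity solutions~\cite{CIL}.
Repeated removal of vertices with value below~$1$ is used for countable
turn-based games in~\cite{KMSW}.

Sections~\ref{sec-defs}--\ref{sec-bpa} set up the games and their values.
Section~\ref{sec-limit} treats limit-sure winning and Section~\ref{sec-almost}
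almost-sure winning. The two longer proofs are deferred to
Section~\ref{sec-proofs}.

\section{Basic Definitions}
\label{sec-defs}

\begin{definition}
A \emph{concurrent game} consists of a countable set $V$ of vertices, finite
nonempty action sets $\Act_\Box(v)$ and $\Act_\Diamond(v)$ for each $v\in V$,
and a finitely supported probability distribution $\delta(v,a,b)$ on $V$ for
all $v\in V$, $a\in\Act_\Box(v)$ and $b\in\Act_\Diamond(v)$.
\end{definition}

A \emph{strategy} maps each finite history of vertices and actions to a
distribution on the actions available to the player in the last vertex.
Strategies $\sigma$ of $\Box$ and $\pi$ of $\Diamond$, with an initial
vertex~$v$, induce a probability measure $\mathcal P_v^{\sigma,\pi}$ on runs. For
$T\subseteq V$, let $\Reach(T)$ and $\Buchi(T)$ be the sets of runs that visit
$T$ at least once and infinitely often, respectively. The \emph{almost-sure} and
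\emph{limit-sure regions} of such an objective $O$ are
\[
 \AS(O)=\{v\mid \exists\sigma\,\forall\pi:\ \mathcal P_v^{\sigma,\pi}(O)=1\},
 \qquad
 \LS(O)=\{v\mid \sup_\sigma\inf_\pi \mathcal P_v^{\sigma,\pi}(O)=1\}.
\]

All payoffs in this paper are paid to $\Diamond$. For $u:V\to\mathbb R$, put
\[
 (\Phi u)(v)=\max_{q}\ \min_{a\in\Act_\Box(v)}\
 \sum_{b,v'}q(b)\,\delta(v,a,b)(v')\,u(v'),
\]
where $q$ ranges over the distributions on $\Act_\Diamond(v)$. This is the value
of a finite matrix game, so both players have optimal mixed actions. The
operator $\Phi$ is monotone and continuous under pointwise convergence. It
satisfies $\Phi(y+\lambda u)=y+\lambda\Phi u$ for constants $y\in\mathbb R$ and
$\lambda\ge0$.

We use three standard facts about the reals.
\begin{itemize}
\item[(R1)] If a semialgebraic subset of $\mathbb R\times\mathbb R^m$ has a
nonempty fibre over every large $K$, then a semialgebraic function of $K$
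selects a point in each of these fibres~\cite{vdD}. A semialgebraic function
$d:(0,x_0)\to\mathbb R$ either vanishes for all small $x$, or is given for small
$x$ by a convergent Puiseux series~\cite{BCR}. In the second case
$x\,d'(x)/d(x)$ has a finite limit as $x\to0$.
\item[(R2)] There is a polynomial $p$ with the following property. Take a
first-order formula over the reals of length $n$, with one free variable, at most
three quantifier blocks, and integer polynomials of degree at most three. It is
equivalent to a quantifier-free formula whose polynomials have integer
coefficients of at most $2^{p(n)}$ bits~\cite[Theorem~14.16]{BPR}. By Cauchy's
root bound, its truth value is therefore constant on $[2^{2^{p(n)+1}},\infty)$.
\item[(R3)] We have $\textbf{NP}\subseteq\ER\subseteq\PSPACE$~\cite{Canny}, and
$\ER$ is closed under nondeterministic polynomial-time many-one
reductions~\cite{CKO}.
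\end{itemize}

\section{Subsolutions of Concurrent Games with Reachability Objectives}
\label{sec-subsolutions}

This section collects some elementary facts in the form needed later. Fix a
concurrent game and a set $V_0\subseteq V$ of \emph{stop vertices}, each with a
payoff in $[0,1]$. A run pays the payoff of its first stop vertex, and it
pays~$1$ if it never stops. A \emph{subsolution} is a function $u:V\to[0,1]$
that is at most the payoff on $V_0$ and satisfies $u\le\Phi u$ outside $V_0$.

Define functions $g^n$ that equal the payoff on $V_0$, and that satisfy $g^0=1$
and $g^{n+1}=\Phi g^n$ outside $V_0$. The sequence is non-increasing. Let $g$ be
its limit.

\begin{lemma}
\label{lem-value}
The function $g$ is the greatest subsolution, and $g=\Phi g$ outside $V_0$.
From a vertex $v$, player~$\Diamond$ can guarantee expected payoff at least
$g(v)$. Player~$\Box$ can guarantee at most $g^n(v)$, even if every run that does
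not stop within $n$ steps pays~$1$. Hence $g$ is the value of the game.
\end{lemma}
\begin{proof}
The equation follows from continuity of $\Phi$, and every subsolution lies below
every $g^n$ by induction. If $\Diamond$ always plays an optimal mixed action for
$\Phi g$, then the values of $g$ along the stopped run form a bounded
submartingale, whose limit is at most the payoff of the run. Player~$\Box$
achieves $g^n(v)$ by playing an optimal mixed action for $\Phi g^{m-1}$ when $m$
steps remain.
\end{proof}

In particular, if $V_0=T$ and all payoffs on $T$ are $0$, then
$\LS(\Reach(T))=\{v\mid g(v)=0\}$. The next lemma lets us use known lower bounds
on $g$ when proving new ones.

\begin{lemma}
\label{lem-compare}
Let $U\subseteq V$ and $u:U\to[0,1]$. Let $\bar u$ equal $u$ on $U$ and $g$
elsewhere. Suppose that each $v\in U$ satisfies $u(v)\le g(v)$, or satisfies
$v\notin V_0$ and $u(v)\le(\Phi\bar u)(v)$. Then $u\le g$ on $U$.
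\end{lemma}
\begin{proof}
By monotonicity of $\Phi$, the function $\max\{\bar u,g\}$ is a subsolution.
\end{proof}

The last lemma is the restart argument from the determinacy proof
in~\cite{BBKO}.

\begin{lemma}
\label{lem-restart}
If $\LS(\Reach(T))=V$, then $\AS(\Buchi(T))=V$.
\end{lemma}
\begin{proof}
Take $V_0=T$ with payoff $0$. For each $v$ there is $n$ with $g^n(v)\le1/2$.
Player~$\Box$ plays in phases. In a phase that starts in $v$, she follows the
corresponding $n$-step strategy of Lemma~\ref{lem-value} and then makes one more
arbitrary step. Whatever happened before, the phase visits $T$ with probability
at least $1/2$. So almost surely infinitely many phases visit~$T$.
\end{proof}

\section{Concurrent BPA Games}
\label{sec-bpa}

\begin{definition}
A \emph{concurrent BPA game} $\Delta$ consists of a finite alphabet $\Gamma$,
finite nonempty action sets $\Act_\Box(X)$ and $\Act_\Diamond(X)$ for each
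$X\in\Gamma$, and finitely supported rational distributions $\delta(X,a,b)$ on
$\Gamma^*$. It induces a concurrent game on the set $\Gamma^*$ of
\emph{configurations}. In $X\beta$ the players have the actions of $X$, and the
next configuration is $\gamma\beta$ with probability $\delta(X,a,b)(\gamma)$.
The empty configuration $\eps$ is absorbing.
\end{definition}

A 1-RCSG becomes such a game if its vertices are taken as symbols. A call pushes
the entry of the called component on top of the return port, and an exit is
rewritten to $\eps$.

We consider target sets $T=F\Gamma^*$ with $F\subseteq\Gamma$. A regular target
set, given by a deterministic automaton that reads the stack bottom-up, reduces
to this case in polynomial time. One adds a bottom marker and stores the states
of the automaton in the stack symbols~\cite[Section~4]{BBKO}. Effective
regularity of the winning regions carries over to the original game.

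We also assume that $\Delta$ is in \emph{normal form}, meaning that each symbol
$X$ is of one of three kinds:
\begin{itemize}
\item a \emph{pop} symbol, always rewritten to $\eps$;
\item a \emph{push} symbol, always rewritten to a fixed word $YZ$ of length two,
written $X\to YZ$;
\item a \emph{choice} symbol, for which all $\delta(X,a,b)$ are distributions on
$\Gamma$.
\end{itemize}
Both players have a single action at pop and push symbols, and $F$ contains only
choice symbols. To obtain this form, replace each right-hand side of length other
than one by a fresh symbol that produces it in a bounded number of deterministic
steps. This does not affect our objectives. For a choice symbol $X$ and
$w\in\mathbb R^\Gamma$, we write
\[
 \val_X(w)=\max_q\min_a\sum_{b,Y}q(b)\,\delta(X,a,b)(Y)\,w_Y .
\]

For $y\in[0,1]$, let the stop vertices be the targets $F\Gamma^*$, with
payoff~$0$, and $\eps$, with payoff~$y$. We write $g_\alpha(y)$ for the resulting
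value of $\alpha$, and call it the \emph{loss} of $\alpha$. Thus $g_X(y)$ is what
$\Box$ loses from $X$ when the stack below $X$ has loss~$y$.

\begin{lemma}
\label{lem-loss}
\begin{itemize}
\item[(a)] $g_{\alpha\beta}=g_\alpha\circ g_\beta$ for all
$\alpha,\beta\in\Gamma^*$.
\item[(b)] If $X\in F$, then $g_X=0$. If $X$ is a pop symbol, then $g_X(y)=y$.
If $X\to YZ$, then $g_X=g_Y\circ g_Z$. If $X\notin F$ is a choice symbol, then
$g_X(y)=\val_X\big((g_Y(y))_{Y\in\Gamma}\big)$.
\item[(c)] The function $g_X$ is non-decreasing and $g_X(y)-y$ is
non-increasing, so $g_X$ is continuous. Moreover,
$g_X(\lambda y)\ge\lambda g_X(y)$ for $\lambda\in[0,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $z=g_\beta(y)$. The function $\alpha\mapsto g_{\alpha\beta}(y)$ is a
subsolution when $\eps$ pays $z$, so $g_{\alpha\beta}(y)\le g_\alpha(z)$. For the
converse, apply Lemma~\ref{lem-compare} with $U=\Gamma^*\beta$ and
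$u(\alpha\beta)=g_\alpha(z)$.

(b) This follows from (a) and the equation $g=\Phi g$.

(c) For $y\le y'$, induction on $n$ gives
$g^n_\alpha(y)\le g^n_\alpha(y')\le g^n_\alpha(y)+y'-y$. Finally,
$\alpha\mapsto\lambda g_\alpha(y)$ is a subsolution when $\eps$ pays $\lambda y$.
\end{proof}

The remaining qualitative constraint, `${>}0$', needs no new work. For this
constraint $\Box$ may as well choose all her actions uniformly at random. The
result is a turn-based game, which is solved in polynomial time in~\cite{BBKO}.

\section{Computing the Limit-Sure Region}
\label{sec-limit}

Fix a game $\Delta$ in normal form and a set $F$. We distinguish three ways in
which a symbol can be useful to $\Diamond$:
\[
 \A=\{X\mid g_X(0)>0\},\quad
 \B=\{X\mid g_X(y)\ge y\text{ for some }y>0\},\quad
 \C=\{X\mid g_X(1)>0\}.
\]
Symbols of $\A$ create a loss, symbols of $\B$ preserve a small loss, and symbols
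of $\C$ preserve at least a fraction of it. Clearly $\A\subseteq\B\subseteq\C$.
By Lemma~\ref{lem-loss}(c), there is a constant $c\in(0,1)$ such that for all
$y\in[0,1]$,
\begin{equation}
\label{eq-c}
 g_X(y)\ge c\ \ (X\in\A),\qquad
 g_X(y)\ge\min\{y,c\}\ \ (X\in\B),\qquad
 g_X(y)\ge cy\ \ (X\in\C).
\end{equation}

\begin{proposition}
\label{prop-regular}
$\LS(\Reach(F\Gamma^*))=(\Gamma\setminus\A)^*(\Gamma\setminus\C)\,\Gamma^*$.
\end{proposition}
\begin{proof}
The region consists of all $\alpha$ with $g_\alpha(1)=0$, so it does not contain
$\eps$. By Lemma~\ref{lem-loss}(a) and \eqref{eq-c}, we have $g_{X\beta}(1)=0$
iff $X\notin\C$, or $X\notin\A$ and $g_\beta(1)=0$. The claim follows by
induction on the length of the configuration.
\end{proof}

It remains to compute the three sets. In view of~\cite{BBKO}, one might expect
that if $\A\ne\emptyset$, then from some symbol $\Diamond$ can avoid the targets
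surely and termination with positive probability. The next example shows that
this is false.

\begin{example}
\label{ex-risk}
Let $F=\{R\}$, and consider three more symbols $U_1,U_2,Z$. The symbol $U_1$ is
rewritten to $U_1U_1Z$ or to $\eps$, and $U_2$ is rewritten to $U_2U_2U_1$ or to
$\eps$, always with probability $1/2$ each. At $Z$, player~$\Box$ chooses a row
and $\Diamond$ a column of the table
\[
 \begin{array}{c|cc} & b & b'\\\hline a & \eps & U_2\\ a' & U_2 & R\end{array}
\]
To be sure of avoiding $R$, player~$\Diamond$ must always play $b$. If $\Box$
then plays $a$, every $Z$ is simply removed. Now $U_1$, and in turn $U_2$,
generates a critical branching process, so the stack empties almost surely.
Nevertheless $U_2\in\A$, as we verify in Example~\ref{ex-risk-two}.
\end{example}

A second difficulty is that a stack with positive loss cannot be treated as
lost. The following standard kind of example shows this.

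\begin{example}
\label{ex-pump}
Let $F=\{R\}$. At $X$, player~$\Box$ chooses between $XZ$ and $\eps$. The symbol
$Z$ is rewritten to $R$ or to $\eps$, each with probability $1/2$. Then
$g_Z(y)=y/2$, so every $Z^n$ has positive loss $g_{Z^n}(1)=2^{-n}$. To reach $R$
from $X$, player~$\Box$ has to expose one of these stacks, and yet $g_X(1)=0$.
The reason is that she can push arbitrarily many symbols from $\C\setminus\B$.
\end{example}

An \emph{estimate} is a triple $(A,B,C)$ with $A\subseteq\A$, $B\subseteq\B$ and
$C\subseteq\C$. Our algorithm enlarges an estimate using two kinds of witnesses.

The first kind controls how often $\Box$ can shrink a loss as in
Example~\ref{ex-pump}. Put $k=|\Gamma|+2$, and think of $0,1,\ldots,k$ as
increasing orders of magnitude of the loss, with $0$ meaning no loss. Given a
function $r:\Gamma\to\{0,\ldots,k,\infty\}$ and $i\in\{0,\ldots,k\}$, let $X[i]$
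be the maximum of $0$ and those of the following numbers that apply:
\[
 k\ \text{ if }X\in A,\qquad i\ \text{ if }X\in B,\qquad
 i-1\ \text{ if }X\in C,\qquad 1\ \text{ if }r(X)\le i .
\]
This is the order of the loss of $X$ above a stack whose loss has order $i$. The
first three entries come from the estimate. The fourth is the claim that $r$
makes about~$X$.

\begin{definition}
\label{def-rank}
The function $r$ is a \emph{rank witness} for $(A,B,C)$ if every $X$ with finite
$i=r(X)$ satisfies $X\notin F$ and the following conditions.
\begin{itemize}
\item If $X$ is a pop symbol, then $i\ge1$.
\item If $X\to YZ$, then $Y[Z[i]]\ge1$.
\item If $X$ is a choice symbol, then there is a nonempty
$S\subseteq\Act_\Diamond(X)$ with this property. For each $a\in\Act_\Box(X)$, the
union of the supports of $\delta(X,a,b)$ over $b\in S$ either contains some $Y$
with $Y[i]\ge2$, or contains only symbols $Y$ with $Y[i]\ge1$.
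\end{itemize}
The witness \emph{yields} $X$ for $A$ if $r(X)=0$, for $B$ if $r(X)\le1$, and for
$C$ if $r(X)<\infty$.
\end{definition}

The second kind captures the behaviour in Example~\ref{ex-risk}.

\begin{definition}
\label{def-drift}
Let $N\subseteq\Gamma\setminus(A\cup F)$ be such that $X\in N$ and $X\to YZ$
imply $Y,Z\in N$. For $L,K>0$, let $\mathcal S(L,K)$ be the following system in
the unknowns $t\in[0,1]^N$, with one constraint for each $X\in N$:
\begin{align*}
 t_X&=0 &&\text{if $X$ is a pop symbol},\\
 t_X&\le t_Y+t_Z-t_Yt_Z &&\text{if $X\to YZ$},\\
 t_X&\le\val_X(\hat t\,) &&\text{if $X$ is a choice symbol}.
\end{align*}
Here $\hat t_Y=t_Y$ for $Y\in N$, $\hat t_Y=LK$ for $Y\in A$, and $\hat t_Y=-K$
for all other $Y$. A pair $(N,X_0)$ with $X_0\in N$ is a \emph{drift witness} for
$(A,B,C)$ if there is $L>0$ such that, for all sufficiently large $K$, the system
$\mathcal S(L,K)$ has a solution with $t_{X_0}>0$. This witness \emph{yields}
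$X_0$ for $A$.
\end{definition}

If no choice symbol can leave $N$, then $\mathcal S(L,K)$ is the system for
non-termination probabilities from~\cite{EY08}, written as inequalities. In
general $\Diamond$ may risk leaving $N$, at a cost $K$. The solutions are allowed
to tend to $0$ as $K$ grows.

\begin{example}
\label{ex-risk-two}
Put Example~\ref{ex-risk} into normal form, and take $A=\emptyset$ and
$N=\Gamma\setminus\{R\}$. After eliminating the auxiliary symbols, the system
reads
\[
 t_{U_1}^2\le(1-t_{U_1})^2\,t_Z,\qquad
 t_{U_2}^2\le(1-t_{U_2})^2\,t_{U_1},\qquad
 t_Z\le\frac{t_{U_2}^2}{K+2t_{U_2}} .
\]
With $\theta=1/(8\sqrt{K+1})$, it is solved by $t_{U_2}=\theta$,
$t_{U_1}=4\theta^2$ and $t_Z=64\theta^4$. So $(N,U_2)$ is a drift witness, and
$U_2\in\A$ by Proposition~\ref{prop-sound} below. If the table of $Z$ contained
$U_1$ instead of $U_2$, we would get $t_{U_1}^2\le t_Z\le t_{U_1}^2/K$, and for
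$K>1$ only the zero solution would remain.
\end{example}

A witness is \emph{productive} if it yields a symbol for a set that does not
contain it yet. The next two propositions are the core of the paper. They are
proved in Sections~\ref{sec-sound} and~\ref{sec-complete}.

\begin{proposition}
\label{prop-sound}
Adding to an estimate the symbols yielded by one of its witnesses produces an
estimate.
\end{proposition}

\begin{proposition}
\label{prop-complete}
Every estimate other than $(\A,\B,\C)$ has a productive witness.
\end{proposition}

Hence the following procedure returns $(\A,\B,\C)$ after at most $3|\Gamma|$
iterations.

\begin{quote}
\textbf{Procedure} \texttt{Limit}$(\Delta,F)$\\
1.\quad $(A,B,C):=(\emptyset,\emptyset,\emptyset)$.\\
2.\quad While $(A,B,C)$ has a productive witness, add symbols that it yields,
at least one of them new, to the respective sets.\\
3.\quad Return $(A,B,C)$.
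\end{quote}

A given rank witness, together with its sets $S$, can be checked in polynomial
time. For drift witnesses we have to remove the quantifiers over $L$ and $K$.

\begin{lemma}
\label{lem-check}
Given $A$, $N$ and $X_0$, one can construct in polynomial time an existential
sentence over the reals that is true iff $(N,X_0)$ is a drift witness.
\end{lemma}
\begin{proof}
Let $\Psi(L,K)$ say that $L,K>0$ and that $\mathcal S(L,K)$ has a solution with
$t_{X_0}>0$. Quantifying over $t$ and over one mixed action of $\Diamond$ for
each choice symbol, we can write $\Psi$ as an existential formula of polynomial
length and degree at most three. Let $\Theta(L)$ say that $\Psi(L,K)$ holds for
all large $K$. This formula has three quantifier blocks, and it stays true when
$L$ increases. By (R2), it holds for some $L$ iff it holds for $L_0=2^{2^m}$,
where $m$ is polynomial in the size of $\Delta$.

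The number $L_0$ is defined by $m$ repeated squarings. So $\Psi(L_0,K)$ is again
an existential formula of polynomial length, now with the single free variable
$K$. By (R2), it holds for all large $K$ iff it holds for $K_0=2^{2^{m'}}$, where
$m'$ is polynomial as well. The required sentence is $\Psi(L_0,K_0)$, with $K_0$
also defined by repeated squaring.
\end{proof}

\begin{theorem}
\label{thm-limit}
For concurrent BPA games, the region $\LS(\Reach(F\Gamma^*))$ is regular, and an
automaton for it is constructible in polynomial time with an $\ER$ oracle.
Non-membership in this region and membership in $\A$ are in $\ER$. In particular,
limit-sure reachability is in $\PSPACE$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-check} and (R3), the question whether some witness yields a
given symbol for a given set is in $\ER$. So \texttt{Limit} runs in polynomial
time with an $\ER$ oracle, and Proposition~\ref{prop-regular} gives the
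automaton.

To certify that $\alpha$ is outside the region, guess at most $3|\Gamma|$
successive witnesses, starting from the empty estimate. Check the rank witnesses
directly, and form the conjunction of the sentences for the drift witnesses.
Finally check that $\alpha\notin(\Gamma\setminus A)^*(\Gamma\setminus C)\Gamma^*$
for the resulting triple. This is sound by Propositions~\ref{prop-regular}
and~\ref{prop-sound}, and complete by Proposition~\ref{prop-complete}. For
membership of $X$ in $\A$, the final check is $X\in A$ instead.
\end{proof}

\section{Computing the Almost-Sure Region}
\label{sec-almost}

We treat B\"uchi objectives. Reachability is the special case in which every
symbol of $F$ is rewritten only to itself.

In turn-based games, $\Box$ can win almost surely with a \emph{regular} strategy,
whose mixed action depends only on the state reached by a finite automaton
reading the stack~\cite{BBKO}. This fails for concurrent games.

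\begin{example}
\label{ex-nonregular}
Let $F=\{R\}$, and consider the configurations $X^nR$. If the actions at $X$ are
$(a,b)$, then $X$ is rewritten to $XX$ or to $\eps$, each with probability $1/2$.
Under $(a,b')$ and $(a',b)$ it is rewritten to $XX$, and under $(a',b')$ to $R$.
Suppose that $\Box$ plays $a'$ in $X^nR$ with probability $p_n$.

The choice $p_n=1/(2n+1)$ reaches a target almost surely. To see this, assign
$H_n=\sum_{i=1}^n1/i$ to $X^nR$, and $0$ to all targets. Against $b$, the expected
change of this quantity is
$\frac{n+1}{2n+1}\cdot\frac1{n+1}-\frac n{2n+1}\cdot\frac1n=0$. Against $b'$, its
next expectation is $\frac{2n}{2n+1}H_{n+1}$, which is at most $H_n$ because
$\frac{2n}{n+1}\le H_n$ for all $n\ge1$. We obtain a non-negative
supermartingale, which almost surely has a finite limit. No run on which $n$
changes by $\pm1$ forever has such a limit. (A drift of order $1/n$ is the
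critical regime studied by Lamperti~\cite{Lamperti}.)

For a regular strategy, the sequence $p_n$ is eventually periodic. If it is
eventually zero, $\Diamond$ plays $b$ until $n$ is large, which happens with
positive probability, and then plays $b'$ forever. Otherwise he always plays $b$.
Then $n$ follows a birth--death chain with
$\sum_n\prod_{i\le n}\frac{1-p_i}{1+p_i}<\infty$, which escapes to infinity with
positive probability. So no regular strategy wins almost surely from $XR$.
\end{example}

The winning region is regular nonetheless. We compute it by the cutting
construction of~\cite{BBKO}, with \texttt{Limit} supplying the symbols to cut.
Put
\[
 O_0=\Buchi(F\Gamma^*\cup\{\eps\}),\qquad O_1=\Buchi(F\Gamma^*).
\]
Each symbol $X$ has two \emph{labels}, $X^{(0)}$ and its twin $X^{(1)}$. The twin
stands for an occurrence of $X$ below which the stack must not be exposed. Our
aim is to compute
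\[
 \W=\{X^{(j)}\mid X\notin\AS(O_j),\ j\in\{0,1\}\}.
\]

Let $W$ be a set of labels and $j\in\{0,1\}$. We define the \emph{status}
$s_j(\alpha)\in\{0,1\}$ and a word $f_j(\alpha)$ of labels outside $W$. Put
$s_j(\eps)=j$ and $f_j(\eps)=\eps$. With $i=s_j(\beta)$, put
\[
 \big(s_j(X\beta),\,f_j(X\beta)\big)=
 \begin{cases}
  \big(1,\ f_j(\beta)\big)&\text{if }X^{(i)}\in W,\\
  \big(0,\ X^{(i)}f_j(\beta)\big)&\text{otherwise.}
 \end{cases}
\]
Induction on $\gamma$ shows that, again with $i=s_j(\beta)$,
\begin{equation}
\label{eq-label}
 s_j(\gamma\beta)=s_i(\gamma),\qquad f_j(\gamma\beta)=f_i(\gamma)f_j(\beta).
\end{equation}

We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $\sigma$ wins $O_j$ almost surely, then every history that has
positive probability under $\sigma$ and some $\pi$ ends in $\AS(O_j)$.
\end{itemize}
Otherwise $\Diamond$ could follow $\pi$ along that history and then switch to a
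strategy that spoils the continuation of~$\sigma$.

\begin{lemma}
\label{lem-status}
If $W\subseteq\W$ and $s_j(\alpha)=1$, then $\alpha\notin\AS(O_j)$.
\end{lemma}
\begin{proof}
We use induction on $|\alpha|$. If $\alpha=\eps$, then $j=1$ and the claim is
clear. Let $\alpha=X\beta$ and $i=s_j(\beta)$, so that $X^{(i)}\in\W$. Suppose
that $\sigma$ wins $O_j$ almost surely from $X\beta$. Let $\sigma'$ be the
strategy from $X$ that imitates $\sigma$ until $\beta$ is exposed. Then $\sigma'$
wins $O_0$ almost surely, which is a contradiction if $i=0$. If $i=1$, then
$\beta\notin\AS(O_j)$ by induction, and by $(*)$ the stack $\beta$ is almost
surely never exposed. So $\sigma'$ wins $O_1$ almost surely, again a
contradiction.
\end{proof}

\begin{definition}
An action $a\in\Act_\Box(X)$ is \emph{safe} for $X^{(i)}$ if $s_i(\gamma)=0$ for
all $b$ and all $\gamma$ in the support of $\delta(X,a,b)$. The set $W$ is
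\emph{closed} if every label outside $W$ has a safe action.

For a closed $W$, the \emph{cut game} $\Delta_W$ has as its symbols the labels
outside $W$. At $X^{(i)}$, player~$\Box$ has only the safe actions, $\Diamond$ has
all his actions, and each right-hand side $\gamma$ is replaced by $f_i(\gamma)$.
The set $F_W$ consists of the labels $X^{(i)}\notin W$ with $X\in F$. We write
$\A_W$ for the set $\A$ of $(\Delta_W,F_W)$.
\end{definition}

For instance, a rule $X\to YZ$ gives $X^{(i)}\to Y^{(0)}Z^{(i)}$ if
$Z^{(i)}\notin W$, and it rewrites $X^{(i)}$ to $Y^{(1)}$ if $Z^{(i)}\in W$. The
cut game is again in normal form.

\begin{lemma}
\label{lem-cut}
Let $W\subseteq\W$.
\begin{itemize}
\item[(a)] A label that has no safe action belongs to $\W$.
\item[(b)] If $W$ is closed, then $\A_W\subseteq\W$.
\item[(c)] If $W$ is closed and $\A_W=\emptyset$, then $W=\W$ and
$\AS(O_j)=\{\alpha\mid s_j(\alpha)=0\}$ for $j=0,1$.
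\end{itemize}
\end{lemma}
\begin{proof}
Consider a strategy that wins $O_j$ almost surely. By $(*)$ and
Lemma~\ref{lem-status}, it visits only configurations with $s_j=0$. By
\eqref{eq-label}, in a configuration $X\beta$ that it visits, it can only use
actions that are safe for $X^{(s_j(\beta))}$. This proves~(a).

Now let $W$ be closed and $s_j(\alpha)=0$. By \eqref{eq-label}, applying $f_j$
to each configuration gives a bijection from the histories of $\Delta$ that
start in $\alpha$ and use only safe actions to the histories of $\Delta_W$ that
start in $f_j(\alpha)$. It preserves actions and transition probabilities. Along
these histories, the top symbol is in $F$ iff the top symbol of the image is in
$F_W$. The stack is empty iff its image is, and this never happens for $j=1$.
Hence
\begin{equation}
\label{eq-transfer}
 \alpha\in\AS(O_j)\text{ in }\Delta
 \quad\Longleftrightarrow\quad
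 f_j(\alpha)\in\AS(O_0)\text{ in }\Delta_W .
\end{equation}
If $X^{(j)}\notin\W$, then by \eqref{eq-transfer} player~$\Box$ almost surely
reaches a target or $\eps$ from $X^{(j)}$ in $\Delta_W$. So
$X^{(j)}\notin\A_W$, which proves~(b).

If $\A_W=\emptyset$, then $g_\gamma(0)=0$ for all configurations $\gamma$ of
$\Delta_W$, by Lemma~\ref{lem-loss}(a). By Lemma~\ref{lem-restart}, applied to the
targets together with $\eps$, all these configurations are in $\AS(O_0)$. So
\eqref{eq-transfer} and Lemma~\ref{lem-status} give the description of
$\AS(O_j)$. Taking $\alpha=X$ shows that $W=\W$.
\end{proof}

By Lemma~\ref{lem-cut}, the following procedure returns $\W$ after at most
$2|\Gamma|$ additions.

\begin{quote}
\textbf{Procedure} \texttt{Almost}$(\Delta,F)$\\
1.\quad $W:=\emptyset$.\\
2.\quad While some label outside $W$ has no safe action, add it to $W$.\\
3.\quad Compute $\A_W$ by \texttt{Limit}$(\Delta_W,F_W)$.\\
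4.\quad If $\A_W=\emptyset$, return $W$. Otherwise add an element of $\A_W$ to
$W$ and go to~2.
\end{quote}

\begin{theorem}
\label{thm-almost}
For concurrent BPA games, the regions $\AS(\Buchi(F\Gamma^*))$ and
$\AS(\Reach(F\Gamma^*))$ are regular, and automata for them are constructible in
polynomial time with an $\ER$ oracle. Non-membership in these regions is in $\ER$,
so membership is in $\PSPACE$. Player~$\Box$ has a computable almost-surely
winning strategy on each region.
\end{theorem}
\begin{proof}
For $W=\W$, the status $s_1$ is computed by a two-state automaton that reads the
stack bottom-up. By Lemma~\ref{lem-cut}(c), this automaton recognizes
$\AS(O_1)$. To certify $\alpha\notin\AS(O_1)$, guess the sequence of additions made
by \texttt{Almost}. Check those of step~2 directly, and certify those of step~4 by
Theorem~\ref{thm-limit}. Finally check that $s_1(\alpha)=1$. This is sound by
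Lemmas~\ref{lem-status} and~\ref{lem-cut}(a,b), and complete by
Lemma~\ref{lem-cut}(c).

The winning strategy is that of Lemma~\ref{lem-restart} in $\Delta_{\W}$,
transferred to $\Delta$ through $f_1$. It is computable, because the numbers
$g^n(v)$ and the optimal mixed actions that it uses are solutions of rational
linear programs.
\end{proof}

\section{Proofs of Section~\ref{sec-limit}}
\label{sec-proofs}

Throughout this section, $(A,B,C)$ is an estimate. For a family of functions
$\ell_X$ and a word $\alpha=X_1\cdots X_n$, we write
$\ell_\alpha=\ell_{X_1}\circ\cdots\circ\ell_{X_n}$, and $\ell_\eps$ is the
identity.

\subsection{A Proof of Proposition~\ref{prop-sound}}
\label{sec-sound}

We turn each kind of witness into a lower bound on the loss. A rank witness gives
step functions.

\begin{lemma}
Let $r$ be a rank witness. Then $X\in\A$ if $r(X)=0$, $X\in\B$ if $r(X)\le1$, and
$X\in\C$ if $r(X)<\infty$.
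\end{lemma}
\begin{proof}
Choose $\eta\in(0,c]$ so small that
$\eta\le\delta(X,a,b)(Y)/|\Act_\Diamond(X)|$ whenever the right-hand side is
positive. Put $y_0=0$ and $y_i=\eta^{k+1-i}$ for $1\le i\le k$. Define
\[
 \ell_X(y)=\begin{cases}
  \max\{g_X(y),y_1\}&\text{if $r(X)<\infty$ and $y\ge y_{r(X)}$},\\
  g_X(y)&\text{otherwise.}
 \end{cases}
\]
These functions are non-decreasing, and $\ell_X=0$ for $X\in F$. By \eqref{eq-c}
and the definition of $X[i]$,
\begin{equation}
\label{eq-scales}
 \ell_X(y)\ge y_{X[i]}\qquad\text{whenever }y\ge y_i .
\end{equation}
We claim that the equations of Lemma~\ref{lem-loss}(b) hold for $\ell$ with
`$\le$' in place of `$=$'. At a point where $\ell_X(y)=g_X(y)$, this follows from
$\ell\ge g$ and monotonicity. Otherwise $\ell_X(y)=y_1$ and $y\ge y_i$, where
$i=r(X)$, and there are three cases.
\begin{itemize}
\item If $X$ is a pop symbol, then $i\ge1$, so $y\ge y_1$.
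\item If $X\to YZ$, then $\ell_Y(\ell_Z(y))\ge y_{Y[Z[i]]}\ge y_1$ by
\eqref{eq-scales}.
\item If $X$ is a choice symbol, let $\Diamond$ play uniformly on the set $S$ of
Definition~\ref{def-rank}, and fix an action of $\Box$. By \eqref{eq-scales},
either all possible successors $Y$ have $\ell_Y(y)\ge y_1$, or a successor of
probability at least $\eta$ has $\ell_Y(y)\ge y_2$. Since $\eta y_2=y_1$, the
expectation of $\ell_Y(y)$ is at least $y_1$ in both cases.
\end{itemize}
By the claim, $\alpha\mapsto\ell_\alpha(y)$ is a subsolution when $\eps$ pays $y$.
Hence $\ell_X\le g_X$, and so $g_X(y_{r(X)})\ge y_1>0$ whenever $r(X)<\infty$.
The three assertions follow.
\end{proof}

A drift witness is used differently. Player~$\Diamond$ tries to raise the loss of
the stack towards a small level $m$. When the remaining distance is $x$, he plays
according to a solution for $K=1/x$. This solution changes as the stack grows, and
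the quadratic term $t_Yt_Z$ pays for the change.

\begin{lemma}
If $(N,X_0)$ is a drift witness, then $X_0\in\A$.
\end{lemma}
\begin{proof}
Fix $L$ as in Definition~\ref{def-drift}. By (R1), there is a semialgebraic
function $t(K)$ that, for all large $K$, solves $\mathcal S(L,K)$ and has
$t_{X_0}(K)>0$. Put $d_X(x)=x\,t_X(1/x)$ for $X\in N$. By (R1) again, there are
$\rho\ge2$ and $x_0>0$ such that $t(1/x)$ is such a solution for $x\in(0,x_0]$ and
each $d_X(x)/x^\rho$ is non-increasing on $(0,x_0]$. With Bernoulli's inequality
this gives
\begin{equation}
\label{eq-slow}
 d_X(x-z)\ \ge\ d_X(x)(1-z/x)^\rho\ \ge\ d_X(x)(1-\rho z/x)
 \qquad(0\le z<x\le x_0).
\end{equation}
Let $\lambda=\min\{1/\rho,\ c/(L+1)\}$ and $m=\min\{x_0,\lambda\}$. For $X\in N$
and $y\in[0,m)$, put
\[
 \ell_X(y)=y+\lambda\,d_X(m-y).
\]
Since $0\le d_X(x)\le x$ and $\lambda\le1/2$, the function $\ell_X$ maps $[0,m)$
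into itself.

We apply Lemma~\ref{lem-compare} with $U=N^*$ and $u(\alpha)=\ell_\alpha(0)$, in
the game where $\eps$ pays~$0$. We have $u(\eps)=0$. Consider $X\beta\in N^*$,
which is not a stop vertex because $N\cap F=\emptyset$. Write $y=u(\beta)$,
$x=m-y$, $K=1/x$ and $t=t(K)$, so that $u(X\beta)=y+\lambda x\,t_X$.
\begin{itemize}
\item If $X$ is a pop symbol, then $t_X=0$ and $u(X\beta)=u(\beta)$.
\item Let $X\to YZ$, so that $YZ\beta\in N^*$. Apply \eqref{eq-slow} to $d_Y$
with $z=\lambda x\,t_Z$. Since $\rho\lambda\le1$,
\[
 u(YZ\beta)=y+\lambda x\,t_Z+\lambda\,d_Y(x-z)
 \ \ge\ y+\lambda x\big(t_Z+t_Y(1-t_Z)\big)\ \ge\ u(X\beta).
\]
\item Let $X$ be a choice symbol. We claim that
$\bar u(Y\beta)\ge y+\lambda x\,\hat t_Y$ for every $Y$. For $Y\in N$ this is an
equality. For $Y\in A$, the left side is at least $c$ by \eqref{eq-c}, and the
right side is $y+\lambda L\le\lambda(1+L)\le c$. For the remaining $Y$, the right
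side is $y-\lambda<0$. Hence
$(\Phi\bar u)(X\beta)\ge y+\lambda x\,\val_X(\hat t\,)\ge u(X\beta)$.
\end{itemize}
Lemma~\ref{lem-compare} gives $g_{X_0}(0)\ge u(X_0)=\lambda\,d_{X_0}(m)>0$.
\end{proof}

\subsection{A Proof of Proposition~\ref{prop-complete}}
\label{sec-complete}

Suppose that $(A,B,C)\ne(\A,\B,\C)$. We locate the largest loss that the estimate
fails to explain, and read off a witness from the functions $g_X$ near that level.

The function $g_X(y)-y$ is continuous and non-increasing. It is non-negative at
$0$ and non-positive at $1$. So the fixed points of $g_X$ form a nonempty interval
$[m_A(X),m_B(X)]$, with $g_X(y)>y$ to its left and $g_X(y)<y$ to its right. Put
also $m_C(X)=g_X(1)$. A symbol $X$ belongs to $\A$, $\B$ or $\C$ iff $m_A(X)$,
$m_B(X)$ or $m_C(X)$ is positive, respectively. Therefore
\[
 M=\max\Big(\{m_A(X)\mid X\notin A\}\cup\{m_B(X)\mid X\notin B\}
 \cup\{m_C(X)\mid X\notin C\}\Big)
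\]
is positive. By the choice of $M$, for all $y\in[0,1]$,
\begin{align}
 X\notin A&\ \Longrightarrow\ g_X(y)\le\max\{y,M\},\label{eq-notA}\\
 X\notin B&\ \Longrightarrow\ g_X(y)<y\ \text{ if }y>M,\label{eq-notB}\\
 X\notin C&\ \Longrightarrow\ g_X(y)\le M.\label{eq-notC}
\end{align}
Let $\tau_X$ be the least $y\in[0,1]$ with $g_X(y)\ge M$, and let
$\tau_X=\infty$ if there is none. Define a non-decreasing map
$\iota:[0,1]\to\{0,\ldots,k\}$ by
\[
 \iota(y)=\begin{cases}
  0&\text{if }y<M,\\
  1&\text{if }y=M,\\
  2+|\{X\mid M<\tau_X\le y\}|&\text{if }y>M.
 \end{cases}
\]
Put $r(X)=\iota(\tau_X)$ if $\tau_X$ is finite, and $r(X)=\infty$ otherwise.

\begin{lemma}
\label{lem-rank}
The function $r$ is a rank witness.
\end{lemma}
\begin{proof}
Fix $X$ with finite $y=\tau_X$, and let $i=r(X)=\iota(y)$. Since $M>0$, we have
$X\notin F$. We first show that
\begin{equation}
\label{eq-abstract}
 Z[i]\ge\iota(g_Z(y))\qquad\text{for every }Z\in\Gamma .
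\end{equation}
Write $z=g_Z(y)$. If $z<M$, there is nothing to prove. If $z=M$, then
$\tau_Z\le y$, so $r(Z)\le i$ and $Z[i]\ge1$. Now let $z>M$. Then $Z\in C$ by
\eqref{eq-notC}. If $Z\in A$, then $Z[i]=k$ and we are done. If $Z\notin A$, then
$M<z\le y$ by \eqref{eq-notA}, and we distinguish two cases.
\begin{itemize}
\item If $Z\in B$, then $Z[i]\ge i\ge\iota(z)$.
\item If $Z\notin B$, then $z<y$ by \eqref{eq-notB}. The symbol $X$ is counted in
$\iota(y)$ but not in $\iota(z)$, so $\iota(z)\le i-1\le Z[i]$.
\end{itemize}
This proves \eqref{eq-abstract}, and we can check Definition~\ref{def-rank}.

If $X$ is a pop symbol, then $y=M$ and $i=1$. If $X\to YZ$, then
$g_Y(g_Z(y))\ge M$, so $\tau_Y\le g_Z(y)$. By \eqref{eq-abstract} we get
$r(Y)\le Z[i]$, and hence $Y[Z[i]]\ge1$. If $X$ is a choice symbol, let $S$ be the
support of an optimal mixed action of $\Diamond$ in
$\val_X((g_Y(y))_Y)=g_X(y)\ge M$. Against each action of $\Box$, the expectation
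of $g_Y(y)$ is at least $M$. So either some possible successor has $g_Y(y)>M$, or
all of them have $g_Y(y)=M$. By \eqref{eq-abstract}, this is the required
condition.
\end{proof}

From now on, assume that no rank witness is productive. We construct a drift
witness, which is productive by definition. Lemma~\ref{lem-rank} gives
\begin{itemize}
\item[(i)] if $g_X(y)\ge M$ for some $y<M$, then $X\in A$;
\item[(ii)] if $g_X(M)\ge M$, then $X\in B$;
\item[(iii)] if $g_X(1)\ge M$, then $X\in C$.
\end{itemize}
We also have
\begin{itemize}
\item[(iv)] if $X\to YZ$, and either $Y\in A$, or $Y\in C$ and $Z\in A$, then
$X\in A$.
\end{itemize}
Indeed, in that situation the function that is $0$ at $X$ and $\infty$ elsewhere
is a rank witness.

By (ii) and (iii), the maximum $M$ is not of the form $m_B(X)$ with $X\notin B$,
nor of the form $m_C(X)$ with $X\notin C$. So $M=m_A(X_0)$ for some $X_0\notin A$.
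Put
\[
 N=\{X\notin A\mid g_X(M)=M\}.
\]
Then $X_0\in N$ and $N\cap F=\emptyset$.

\begin{lemma}
The pair $(N,X_0)$ is a drift witness.
\end{lemma}
\begin{proof}
Let $X\in N$ and $X\to YZ$, so that $g_Y(g_Z(M))=M$. Then $Y\in C$ by (iii), and
therefore $Y,Z\notin A$ by (iv). By \eqref{eq-notA} we have $g_Z(M)\le M$, and a
strict inequality would put $Y$ into $A$ by (i). So $g_Z(M)=M$ and then
$g_Y(M)=M$. Thus $Y,Z\in N$, as Definition~\ref{def-drift} requires.

For $X\in\Gamma$ and $z\in[0,M]$, put $e_X(z)=g_X(M-z)-(M-z)$. If $X\in N$, then
$0\le e_X(z)\le z$ by Lemma~\ref{lem-loss}(c). Since $M$ is the least fixed point
of $g_{X_0}$, we have $e_{X_0}(z)>0$ for $z>0$. By \eqref{eq-notA}, there is
$\kappa\in(0,M]$ such that $g_Y(M)\le M-\kappa$ for all $Y\notin A\cup N$.

Let $L=4/\kappa$. Given $K\ge1/2$, put $x=\kappa/(4K)\le\kappa/2$ and
\[
 t_X=\max_{0\le z\le x}\ \frac{e_X(z)}{x+z}\qquad(X\in N).
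\]
Then $t\in[0,1]^N$ and $t_{X_0}>0$. We show that $t$ solves $\mathcal S(L,K)$. Fix
$X\in N$, and let $z$ attain the maximum for $X$.
\begin{itemize}
\item If $X$ is a pop symbol, then $e_X=0$, so $t_X=0$.
\item Let $X\to YZ$, and put $z'=z-e_Z(z)\in[0,x]$. Then $g_Z(M-z)=M-z'$, so
\begin{align*}
 e_X(z)&=e_Z(z)+e_Y(z')\ \le\ e_Z(z)+t_Y\big(x+z-e_Z(z)\big)\\
 &=t_Y(x+z)+(1-t_Y)\,e_Z(z)\ \le\ \big(t_Y+(1-t_Y)t_Z\big)(x+z).
\end{align*}
Hence $t_X\le t_Y+t_Z-t_Yt_Z$.
\item Let $X$ be a choice symbol. By Lemma~\ref{lem-loss}(b), $t_X=\val_X(w)$,
where $w_Y=e_Y(z)/(x+z)$. For $Y\in N$ we have $w_Y\le t_Y$. For $Y\in A$ we have
$w_Y\le1/x=LK$. For the remaining $Y$ we have $e_Y(z)\le z-\kappa\le-\kappa/2$ and
$x+z\le2x$, so $w_Y\le-\kappa/(4x)=-K$. Thus $w\le\hat t$, and
$t_X\le\val_X(\hat t\,)$.\qedhere
\end{itemize}
\end{proof}

This completes the proof of Proposition~\ref{prop-complete}.

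\section{Conclusions}

Almost-sure and limit-sure reachability are decidable for concurrent BPA games,
within the polynomial-space bound that \cite{EY08} established for termination.
The winning regions keep the regular shape they have in turn-based games, although
the winning strategies do not. Our arguments do not cover limit-sure B\"uchi
objectives or general parity objectives. They also use only the existence of the
constant $c$ in \eqref{eq-c}, and they give no algorithm for approximating
reachability values of concurrent BPA games. Finally, we have not shown that the
winning regions themselves have membership problems in $\ER$. This would give a
bound symmetric in the two players, like the $\textbf{NP}\cap\textbf{co-NP}$ bound
of~\cite{BBKO}.

\end{document}
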